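\documentclass[a4paper,11pt,english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tb}{\bar t}
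\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}

\title[Speed of convergence for the contact process with aging]{Speed of convergence in the shape theorem for the contact process with aging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}
\keywords{contact process, asymptotic shape theorem, speed of convergence, concentration, duality}

\begin{document}
\begin{abstract}
We consider the contact process with aging on $\Z^d$, with nondecreasing and possibly unbounded birth rates, conditioned to survive. In every dimension and in the whole supercritical region, we prove that the set of sites visited before time $t$ is within $O(\sqrt{t\log t})$ of a dilate of a deterministic convex set. The hitting time of a site $x$ has variance $O(\|x\|)$ and sub-Gaussian moderate deviations. In dimension one the error is $O(\sqrt{t\log\log t})$, which cannot be improved in general. This strengthens the shape theorem of Deshayes~\cite{D}, where the rates are bounded and the error is $o(t)$. For $d\ge2$ the bounds appear to be new for the classical contact process as well.
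\end{abstract}
\maketitle

\section{Introduction}

In the \textit{classical contact process} of Harris~\cite{harris}, particles occupy sites of $\Z^d$, die at rate $1$ and send offspring to each neighboring site at rate $\lambda$. Krone~\cite{krone} added a juvenile stage to this model. Deshayes~\cite{D} then defined the \textit{contact process with aging} (CPA), in which a particle is born with age $1$, gets older at rate $\gamma$, and gives birth at rate $\lambda_i$ when its age is $i$. Assuming that $(\lambda_i)$ is nondecreasing and bounded, she proved a shape theorem. If $H_t$ is the set of sites visited before time $t$ and $\tilde H_t=H_t+[0,1]^d$, there is a norm $\mu$, with unit ball $B_\mu$, such that almost surely on survival
\[
(t-o(t))B_\mu\subset\tilde H_t\subset(t+o(t))B_\mu .
\]

For the classical process this goes back to Durrett and Griffeath~\cite{DG} and to Bezuidenhout and Grimmett~\cite{BG}. It was extended to random environments by Garet and Marchand~\cite{GM12}, to a class of additive growth models by Deshayes and Siest~\cite{DS}, and to dynamical environments by Reitmeier and Seiler~\cite{RS}. In the classical case one also has large deviation estimates at linear scale~\cite{GM14}, the continuity of the shape in $\lambda$~\cite{GMT}, and moment bounds for differences of hitting times~\cite{HHV}. As far as we know, none of these works or their successors gives a speed of convergence when $d\ge2$. First-passage percolation is much better understood. There, the concentration inequalities of Kesten~\cite{kesten} and Talagrand~\cite{talagrand} and the method of Alexander~\cite{alexander} lead, for light-tailed weights, to an error of order $\sqrt{t\log t}$; see Tessera~\cite{tessera} and Damron and Kubota~\cite{DK}.

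We obtain the same speed for the CPA: almost surely on survival, for all large $t$,
\[
\big(t-C\sqrt{t\log t}\big)B_\mu\subset\tilde H_t\subset\big(t+C\sqrt{t\log t}\big)B_\mu .
\]
We also remove the assumption that the birth rates are bounded (unbounded age-dependent rates are brought up by Seiler in~\cite{seiler}). In dimension one, $\log t$ can be replaced with $\log\log t$. This is optimal in general. Indeed, the right edge of the classical process has a regenerative structure and nondegenerate Gaussian fluctuations~\cite{GP,kuczek,tzioufas}, so the law of the iterated logarithm applies along its regeneration times.

The methods of first-passage percolation do not carry over directly. In that model a path that loses an edge makes a short detour and then resumes its route. Here a delayed path arrives too late for all the births that it was going to use, so a local change may have a large effect on a hitting time. We therefore control the effect of a local change on the \emph{expected} hitting time. The proof has three parts.
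\begin{itemize}
\item We show that when the process first comes close to a set $V$, it already has many particles near $V$. The error does not depend on $V$, and this is what saves logarithmic factors later. The repeated trials used here are in the spirit of the restart arguments of~\cite{GM12} and~\cite{HHV}.
\item We study the martingale given by the conditional expectation of a hitting time, as Aldous~\cite{aldous} does for increasing Markov chains. Its jumps are bounded by running an independent backward process against the frozen configuration, and measuring the time during which the two barely touch. The first part is applied once in each direction of time, and shows that the bracket of the martingale grows linearly.
\item We compare the mean hitting time with $\mu$ by the convex hull method of Alexander~\cite{alexander}, in a form close to that of~\cite{tessera}.
\end{itemize}

Two questions are left open. First, for $d\ge2$ we do not expect the exponent $1/2$ to be sharp. In first-passage percolation the variance is known to be sublinear~\cite{BKS}, with a power saving in rotationally invariant models~\cite{BSS,AB}. Those proofs use the detour property described above, and we do not obtain their analogue. Second, we keep the assumption that $(\lambda_i)$ is nondecreasing, which makes the process attractive.

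\section{Model and results}\label{model}

\subsection{Birth parameters and evolution}
Fix $d\ge1$, $\gamma>0$ and real numbers
\[
0=\lambda_0\le\lambda_1\le\lambda_2\le\cdots ,
\]
which may tend to infinity. A configuration is a map $\xi:\Z^d\to\N$ with finite support, where $\xi(x)$ is the age of the particle at $x$, or $0$ if $x$ is dead. A living site dies at rate $1$, and its age increases by one at rate $\gamma$. A dead site $x$ becomes alive, with age $1$, at rate $\sum_{y:\|y-x\|_1=1}\lambda_{\xi(y)}$.

\subsection{Notation}
Distances and diameters refer to the supremum norm $\|\cdot\|$. We write $B(x,r)$ for the box of sites within distance $r$ of $x$, and $V^{+r}=\bigcup_{x\in V}B(x,r)$. The positive constants $c,C$ depend on the parameters of the model and may change from line to line. Likewise,
\[
\eps(r)\quad\text{stands for a bound of the form}\quad C\exp(-r^c).
\]
Thus $r^C\eps(r^c)$ is again of the form $\eps(r)$, and a bound $\eps(r)$ on a probability only needs to be proved for large $r$.

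\subsection{Graphical construction}
Each site $x$ carries independent Poisson processes of \emph{marks}, indexed by time in $\R$. These are crosses at rate $1$, circles at rate $\gamma$ and, for each neighbor $y$, arrows from $x$ to $y$. The arrows form a process of unit intensity on $\R\times\R_+$, whose second coordinate is called the \emph{level}.

An \emph{open path} is a nearest-neighbor trajectory that carries an age and makes finitely many jumps in finite time. Its age starts from a given positive integer, increases by one at each circle that it meets, and is reset to $1$ at each jump. It meets no cross, and at age $i$ it may only jump along an arrow of level at most $\lambda_i$. Marks at the two ends of its time interval may be used. We write
\[
(x,s)\to(y,t)
\]
if an open path starts from $x$ at time $s$ \emph{with age $1$} and is at $y$ at time $t$. For space-time sets, the same notation means that some pair of their points is so joined. This relation is transitive because $(\lambda_i)$ is nondecreasing.

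The largest age of an open path from the initial configuration to $(y,t)$ defines the state $\xi_t(y)$ of the CPA. The arrows of~\cite{D} are two-sided; this affects neither the law of the process nor the joint law of ordered copies of it. We call an event \emph{increasing} if it is preserved by adding arrows or circles and by removing crosses. The FKG inequality holds for such events.

A mark is \emph{active} if it is a circle or an arrow of level at most $\lambda_1$. A path that jumps to a site cannot leave it without meeting an active mark there. Active marks occur at the finite rate $\nu=\gamma+2d\lambda_1$, and this fact will replace the boundedness of the birth rates.

\begin{lemma}[At most linear growth]\label{speed}
There is $M\ge1$ with the following property. For $r\ge Mt$, the probability that some open path, of any initial age and defined on a subinterval of $[0,t]$, visits $0$ and has diameter at least $r$ is at most $Ce^{-r}$.
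\end{lemma}

\begin{proof}
Such a path joins $0$ and a site at distance at least $r/2$, in one order or the other. Erase its loops and keep the $k=\lceil r/2\rceil-1$ sites next to $0$. Each of them is entered and left by a jump, so they carry active marks at monotone times in $[0,t]$. The expected number of such sequences of marks is at most $2(2d\nu t)^k/k!$, which is at most $Ce^{-r}$ if $M$ is large.
\end{proof}

In particular, the process does not explode.

\subsection{Survival and hitting times}
For a finite set $S$, let $A^S_t=\{y:S\times\{0\}\to(y,t)\}$ and
\[
\tau^S=\inf\{t:A_t^S=\emptyset\},\qquad t^S(x)=\inf\{t:x\in A_t^S\}.
\]
We omit $S$ when $S=\{0\}$, so that $H_t=\{x:t(x)\le t\}$. The process is \emph{supercritical} if $\rho=\P(\tau=\infty)>0$. In that case we put $\Pb=\P(\,\cdot\mid\tau=\infty)$ and $\tb(x)=\Eb[t(x)]$.

\subsection{Organization of the paper}
Section~\ref{Ssurvival} shows that survival never depends on the behavior of $\lambda_i$ at infinity.

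\begin{restatable}{theorem}{thmtrunc}\label{trunc}
If the CPA with rates $(\lambda_i)$ is supercritical, then so is the CPA with rates $(\lambda_{\min(i,K)})$ for some $K\in\N$.
\end{restatable}

This gives access to the estimates of~\cite{D}, from which we derive our growth controls in Section~\ref{Scontrols}. Section~\ref{Sconc} is the main part of the work, and bounds the random fluctuations.

\begin{restatable}{theorem}{thmconc}\label{conc}
If the CPA is supercritical, there are $c,C,\delta>0$ such that for all $x\ne0$ and $0\le u\le\|x\|^\delta$,
\[
\Eb\big[(t(x)-\tb(x))^2\big]\le C\|x\|\qquad\text{and}\qquad
\Pb\big(|t(x)-\tb(x)|\ge u\sqrt{\|x\|}\big)\le Ce^{-cu^2}.
\]
\end{restatable}

In Section~\ref{Sshape} we estimate the mean and conclude.

\begin{restatable}{theorem}{thmmean}\label{mean}
If the CPA is supercritical, there are a norm $\mu$ on $\R^d$ and $C>0$ such that for all $x\in\Z^d$ with $\|x\|\ge2$,
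\[
-C\sqrt{\|x\|}\le\tb(x)-\mu(x)\le C\sqrt{\|x\|\log\|x\|}.
\]
\end{restatable}

\begin{restatable}{theorem}{thmshape}\label{shape}
Let $\varphi(t)=\sqrt{t\log t}$ if $d\ge2$, and $\varphi(t)=\sqrt{t\log\log t}$ if $d=1$. If the CPA is supercritical, there is $C>0$ such that, $\Pb$-almost surely, for all large $t$,
\[
\big(t-C\varphi(t)\big)B_\mu\subset\tilde H_t\subset\big(t+C\varphi(t)\big)B_\mu .
\]
\end{restatable}

\section{About the survival}\label{Ssurvival}

Let $Q=B(0,n)$, $L>n$ and $T>0$. Consider the following two events, in which only paths contained in $B(0,L+2n)$ are allowed.
\begin{itemize}
\item[(C1)] There is $x\in[0,L)^d$ such that $Q\times\{0\}\to(y,T+1)$ for all $y\in x+Q$.
\item[(C2)] There are $x\in\{L+n\}\times[0,L)^{d-1}$ and $t\in[0,T)$ such that $Q\times\{0\}\to(y,t+1)$ for all $y\in x+Q$.
\end{itemize}
We quote the block construction of~\cite[Section~4.2]{D} in the following form. \emph{There is $p_0=p_0(d)<1$ such that a CPA with bounded rates is supercritical whenever, for some $n,L,T$, both events have probability larger than $p_0$.} The hypothesis is worded there with probabilities arbitrarily close to $1$, but the comparison with oriented percolation uses a single threshold, which does not depend on the rates.

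We need the converse for unbounded rates. The scheme is that of~\cite{BG}, as presented in~\cite{lig99} and~\cite{D}, and only the next lemma is different. Follow the open paths from $Q\times\{0\}$ until time $T$ or until they arrive on $\{\|x\|=L\}$. Let $U_{L,T}$ be the number of sites that they reach at time $T$. Let $U'_{L,T}$ be the largest size of a set of lateral arrival points in which points on the same site are at least one time unit apart. Both are measurable for the $\sigma$-field $\F_{L,T}$ of the marks of the sites $\|x\|<L$ during $[0,T]$. We allow $L=\infty$, with $U'_{\infty,T}=0$.

\begin{lemma}\label{kill}
We have $\P(\tau^Q<\infty\mid\F_{L,T})\ge c^{\,U_{L,T}+U'_{L,T}}$.
\end{lemma}

\begin{proof}
For each site $y$ counted by $U_{L,T}$, require a cross at $y$ during $(T,T+1)$. At each neighbor of $y$, require no active mark during $(T,T+2)$ and a cross during $(T+1,T+2)$. Whatever its age, a path at $(y,T)$ then dies at $y$ or at the first site to which it jumps.

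For each point $(x,s)$ of a set realizing $U'_{L,T}$, require no active mark at $x$ during $(s-1,s+2)$ and a cross during $(s+1,s+2)$. By maximality, every lateral arrival is less than one time unit away from such a point on the same site. The arriving path therefore dies on that site.

These requirements are decreasing events, independent of $\F_{L,T}$, and each has probability at least $c$. The FKG inequality concludes.
\end{proof}

\thmtrunc*

\begin{proof}
Let $\delta\in(0,1)$ be small. By spatial ergodicity, some site almost surely starts an infinite open path. We can thus fix $n$ with $\P(\tau^Q<\infty)<\delta^2$. By Lemma~\ref{kill} and L\'evy's zero-one law, on $\{\tau^Q=\infty\}$ we have $U_{L,T}+U'_{L,T}\to\infty$ along any increasing sequence with $L,T\to\infty$. The same holds with $L=\infty$ throughout.

Fix $k$. If $T$ and then $L$ are large, $\P(U_{L,T}\le k)<\delta$. For fixed $L$, this probability is continuous in $T$. It tends to $1$, since the first requirement in the previous proof shows that paths confined to a box die out. Hence there is an increasing sequence of pairs $(L,T)$, both tending to infinity, with $\P(U_{L,T}\le k)=\delta$. Far enough along it, the FKG inequality gives
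\[
\delta\,\P(U'_{L,T}\le k)\le\P(U_{L,T}+U'_{L,T}\le2k)\le\delta^2 .
\]
By symmetry and FKG again, $[0,L)^d$ contains more than $k/2^d$ of the sites reached at time $T$ with probability at least $1-\delta^{1/2^d}$. Similarly, $\{L\}\times[0,L)^{d-1}$ carries more than $k/(d2^d)$ separated arrival points with probability at least $1-\delta^{1/(d2^d)}$.

A point $(y,s)$ of the first kind fills $y+Q$ at time $s+1$ with probability at least $c(n)>0$, using only marks of that box. A point of the second kind fills $y+ne_1+Q$ in the same way. These attempts are independent of $\F_{L,T}$, and if $k$ is large we can select as many of them as we wish in disjoint space-time regions. Taking $\delta$ small and then $k$ large, (C1) and (C2) have probability larger than $p_0$.

Each of these events is realized by finitely many open paths, which use finitely many ages. By monotone convergence, both still have probability larger than $p_0$ for the rates $(\lambda_{\min(i,K)})$ with $K$ large.
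\end{proof}

\section{Growth controls}\label{Scontrols}

From now on the process is supercritical.

\subsection{Connections at a prescribed time}
We use the following results of~\cite[Sections~5--7]{D}, valid for a supercritical CPA with \emph{bounded} rates. The second concerns the essential hitting times of Garet and Marchand~\cite{GM12}.
\begin{itemize}
\item[(D1)] $\P(t<\tau<\infty)\le Ce^{-ct}$.
\item[(D2)] For $x\neq0$ there is a random time $\sigma(x)$ such that, under $\Pb$, we have $(0,0)\to(x,\sigma(x))$, and the marks after time $\sigma(x)$, seen from $(x,\sigma(x))$, have law $\Pb$ and are independent of $\sigma(x)$. Moreover $\Pb(\sigma(x)\ge C\|x\|+t)\le Ce^{-c\sqrt t}$.
\end{itemize}

\begin{lemma}\label{connect}
There are $C_0\ge1$ and $c_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] If $t\ge C_0\|x\|$, then with probability at least $c_0$ we have $(0,0)\to(x,t)$ by a path of diameter at most $Mt$.
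\item[(ii)] If $|A|,|A'|\ge k$ and $t\ge C_0\diam(A\cup A')$, then $A\times\{0\}\to A'\times\{t\}$ except with probability $\eps(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{trunc} and monotonicity we may assume that the rates are bounded. We first show that
\begin{equation}\label{dense}
\P\big(\tau=\infty,\ A_t\cap B(x,r)=\emptyset\big)\le\eps(r)\qquad\text{for }t\ge C\|x\|+r .
\end{equation}
Let $s_0=\sigma(x)$, or $s_0=0$ if $x=0$, and then apply (D2) repeatedly with the displacements $e_1,-e_1,e_1,\dots$ This gives times $s_0<s_1<\cdots$ at which a descendant of the origin with infinite progeny sits at $x$ or $x+e_1$. Under $\Pb$ the gaps are positive, i.i.d.\ and independent of $s_0$, so the mean number of $s_i$ in a unit interval is bounded. Put $u=(r-1)/M$. Decomposing according to the last $s_i$ before $t-u$, we get
\[
\Pb(\text{no $s_i$ lies in }[t-u,t])\le\Pb(s_0>t)+C\sum_{l\ge0}\Pb(\sigma(e_1)>u+l)\le\eps(r).
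\]
Lemma~\ref{speed} on the interval $[t-u,t]$ now gives~\eqref{dense}.

(i) Use~\eqref{dense} at time $t-1$, with $r$ a large constant. With probability at least $\rho/2$ there is then a particle in $B(x,r)$, and it reaches $(x,t)$ with probability bounded below. For $t$ larger than some $t_0$, Lemma~\ref{speed} takes care of the diameter. For $t\le t_0$, choosing $C_0>t_0$ forces $x=0$, and it is enough that there be no cross at $0$.

(ii) Take an integer $r$ of order $k^{1/(2d+1)}$ such that $A$ and $A'$ each contain $r$ sites at mutual distances larger than $r^2$, and keep only those sites. Each site of $A$ starts a path of duration $r$ and diameter at most $Mr$ with probability at least $c_0$, and these events are independent. By (D1), one of the sites has infinite progeny, except with probability $\eps(r)$. By~\eqref{dense}, enlarging $C_0$ if necessary, every site of $A'$ is then within distance $r$ of a descendant at time $t-C_0r$, except with probability $\eps(r)$. By (i), these descendants make $r$ independent attempts to reach $A'\times\{t\}$, each of which succeeds with probability at least $c_0$.
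\end{proof}

By (i), the mean proportion of the sites of $B(0,m)$ that are reached at time $C_0m$ is at least $c_0$. This proportion is therefore at least $c_0/2$ with probability at least $c_0/2$. In particular, for $m\in\N$,
\begin{equation}\label{success}
\P\left(\begin{array}{c}(0,0)\to(z,C_0m)\text{ for at least $c_0m$ sites }z\in B(0,m),\\ \text{by paths of diameter at most }MC_0m\end{array}\right)\ge\frac{c_0}2 .
\end{equation}

\subsection{First contact with a set}
Let $(X_t)_{t\ge0}$ be one of the following processes:
\begin{itemize}
\item[(F)] the \emph{forward process} of a box $S$, given by $X_t=\{y:S\times[0,t]\to(y,t)\}$;
\item[(B)] the \emph{backward process} of a box $S$, given by $X_t=\{y:(y,-t)\to S\times[-t,0]\}$;
\item[(O)] the \emph{ordinary process} $X_t=A^S_t$ of a finite set $S$.
\end{itemize}
Let $\F_t$ be generated by the marks in $[0,t]$, or in $[-t,0]$ in case (B). We say that $(y,t)$ is a \emph{descendant} of $(x,s)$ if $(x,s)\to(y,t)$, or if $(y,-t)\to(x,-s)$ in case (B). In all cases, descendants of points of $X$ belong to $X$. Lemmas~\ref{speed} and~\ref{connect} read the same in both directions of time, and so~\eqref{success} also holds in both directions.

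The \emph{range} is $\cR_t=\bigcup_{s\le t}X_s$. In cases (F) and (B) it is connected and contains $S$. For (B), this is because a path has age $1$ just after each of its jumps.

Let $V$ be a finite set. An integer $j$ is \emph{admissible} if $j<|S|$ in cases (F) and (B), or if $\dist(S,V)>2j$ in case (O). It then holds that
\begin{equation}\label{many}
|\cR_t\cap B(w,j)|\ge j\qquad\text{for all }w\in\cR_t\cap V^{+j}.
\end{equation}
Given $\kappa\in(0,1]$, put $\kappa'=\kappa/(5d+5)$ and
\[
\alpha=\inf\{t:|V\cap\cR_t^{+j}|\ge j^\kappa\},\qquad\beta=\inf\{t:\dist(\cR_t,V)\le2\}.
\]
For $j\ge3$, note that
\begin{equation}\label{alphabeta}
\alpha\le\beta\quad\text{if $\kappa=1/2$ and $V$ is connected with $|V|>j$.}
\end{equation}

\begin{proposition}\label{contact}
Let $j$ be admissible, let $s\ge0$, and let either $t=s$ or $t=\beta+s$.
\begin{itemize}
\item[(a)] In case (F), $\P\big(\alpha\le t<\infty,\ |X_t\cap V^{+3j}|<j^{\kappa'}\big)\le(1+s)\eps(j)$.
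\item[(b)] In all cases, if $s\ge j^2$, then $\P\big(\alpha+j^2\le t<\infty,\ |X_t\cap V|<j^{\kappa'}\big)\le(1+s)\eps(j)$.
\end{itemize}
The constants depend on $\kappa$ but not on $S$ or $V$. The same bounds hold conditionally on $\F_\zeta$, for any stopping time $\zeta$ not larger than the first time at which $X$ meets $V^{+2j}$.
\end{proposition}

\begin{proof}
Let $j$ be large, $m=\lfloor j^{\kappa/(2d+2)}\rfloor$ and $g=C_0m$. We call the multiples of $g$ \emph{grid times}, and we say that two sites are \emph{far} if their distance exceeds $m^2$. Note that
\[
m(2m^2+1)^d<j^\kappa\le j\qquad\text{and}\qquad c_0^2m/8\ge j^{\kappa'}.
\]

\textbf{First step: trials.} Examine the sites in the order of their first visits, breaking ties in a fixed way. Accept the site $y$ if it is far from the sites already accepted and if some $v\in V\cap B(y,2j)$ is far from the targets already chosen. In that case, choose such a $v$ as the target of $y$. Stop after $m$ acceptances. The $i$-th \emph{trial} consists of the site $y_i$, the stopping time $s_i$ of its first visit, and its target $v_i$.

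If $\alpha<\infty$, all $m$ trials have started by time $\alpha$. Suppose not. By counting, some $v\in V\cap\cR_\alpha^{+j}$ is far from all the targets chosen so far. By~\eqref{many}, some $y\in\cR_\alpha\cap B(v,2j)$ is far from all the sites accepted so far. This site would have been accepted when it was examined, a contradiction.

Trial $i$ \emph{succeeds} if the event in~\eqref{success} occurs for the descendants of $(y_i,s_i)$. This depends on the marks of $B(y_i,Mg)$ during the $g$ time units that follow $s_i$. These boxes are disjoint, and each region is selected before any of its marks is revealed. By the strong Markov property of Poisson processes, their contents are i.i.d.\ (add independent copies for the trials that never start). So, except with probability $\eps(j)$, at least $c_0m/4$ trials succeed if all of them start.

\textbf{Second step: successful trials persist.} Apply Lemma~\ref{connect}(ii) at time $s_i+g$, and take a union bound. Except with probability $(1+s)\eps(j)$, for every successful trial $i$ and every grid time $u\le s_i+s+2j^2$, the point $(y_i,s_i)$ has a descendant at time $u$
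\begin{equation}\label{persist}
\text{in }B(y_i,m)\text{ if }u\ge s_i+3g,\qquad\text{and in }B(v_i,m)\text{ if }u\ge s_i+4C_0j .
\end{equation}
By Lemma~\ref{connect}(i), a point of $X$ in $B(v_i,m)$ at a grid time leads to $v_i$ at the next grid time with conditional probability at least $c_0$. We use this at $j$ consecutive grid times. Outside a further event of probability $m(1-c_0)^j$, we obtain $\beta\le s_i+j^2$ for every successful trial. For both choices of $t$ we then have
\[
t\le s_i+s+j^2\qquad\text{for every successful trial }i,
\]
so~\eqref{persist} is available up to time $t+j^2$.

\textbf{Third step: proof of (a).} Suppose that $\alpha\le t$, and let $i$ be successful. Let $u$ be the first grid time after $\max(t,s_i+3g)$, so that $u\le t+4g$. By~\eqref{persist}, an open path goes from $(y_i,s_i)$ to $B(y_i,m)\times\{u\}$. At time $t$ it lies within distance $m+4Mg<m^2/2$ of $y_i$, except on an event of probability $(1+s)\eps(j)$. This follows from Lemma~\ref{speed} and a union bound over the trials, the grid times and the endpoints. The successful trials thus provide at least $c_0m/4$ distinct sites of $X_t\cap V^{+3j}$.

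\textbf{Fourth step: proof of (b).} Let $u$ be the last grid time not larger than $t-g$. Since $s\ge j^2$, it is a stopping time and $t$ is $\F_u$-measurable. If $\alpha+j^2\le t$, then $u\ge s_i+4C_0j$ for all $i$. By~\eqref{persist}, at least $c_0m/4$ of the boxes $B(v_i,m)$ meet $X_u$. Given $\F_u$, each such box leads to $(v_i,t)$, by a path of diameter at most $2Mg$, with probability at least $c_0$. These attempts are independent because the targets are far from each other. At least $c_0^2m/8$ of them succeed, except with probability $\eps(j)$.

Every estimate above concerns only marks revealed after the start of the first trial. This gives the conditional version.
\end{proof}

\begin{corollary}\label{hit}
Let $v\in\Z^d$ and let $j$ be admissible for $V=B(v,j)$. Except with probability $\eps(j)$, for every $t$, if $v\in\cR_t^{+j}$ then $v\in\cR_{t+j^3}$.
\end{corollary}

\begin{proof}
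Any such $t$ is at least $\beta$. By~\eqref{alphabeta} and Proposition~\ref{contact}(b), except with probability $\eps(j)$, if $\beta<\infty$ then $X$ meets $V$ at each of the times $\beta+j^2+lC_0j$, $0\le l<j$. By Lemma~\ref{connect}(i), each of these times gives a conditional probability at least $c_0$ of visiting $v$ within time $C_0j$.
\end{proof}

\section{Concentration of the hitting times}\label{Sconc}

\subsection{A permanent source}
Fix $x$ with $n=\|x\|$ large, and set
\[
R=\lfloor n^{1/10}\rfloor,\qquad S=B(0,R),\qquad\Gamma=B(x,R),\qquad N=\lceil2C_0n\rceil .
\]
Let $X$ be the forward process of $S$, with range $\cR$. Let $\hX$ be the backward process of $\Gamma$, with range $\hR$, built from an \emph{independent} set of marks of law $\Ph$. Put
\[
T=T_x=\inf\{a:X_a\cap\Gamma\ne\emptyset\},\qquad\hT=\inf\{b:\hX_b\cap S\ne\emptyset\}.
\]
By translation in time, $T$ and $\hT$ have the same law. Lemma~\ref{connect}(ii), applied on disjoint time intervals, gives
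\begin{equation}\label{tailT}
\P(T>kN)\le\eps(n)^k\quad\text{for }k\in\N,\qquad\text{and so}\qquad\E T\le2N .
\end{equation}
Our main task is to prove the following.

\begin{proposition}\label{concT}
For all $u\ge0$, we have $\P(|T-\E T|\ge u\sqrt n)\le Ce^{-cu^2}+\eps(n)$.
\end{proposition}

The set $X_a$ is the support of a Markov chain $\eta_a$. This chain is the CPA started from $S$, modified so that a cross on a site of $S$ resets the age to $1$ instead of killing. Let $q(\eta,\eta')$ be its jump rates, and let $h(\eta)\le 2N$ be the expected time that it needs to reach $\Gamma$ from $\eta$. If $\eta$ vanishes on $\Gamma$, conditioning on the first jump gives
\begin{equation}\label{drift}
\sum_{\eta'}q(\eta,\eta')\big(h(\eta')-h(\eta)\big)=-1 .
\end{equation}
The martingale
\[
\cM_a=\E[T\mid\F_a]-\E T=a\wedge T+h(\eta_{a\wedge T})-\E T
\]
is therefore the compensated sum of the jumps of $h(\eta_{a\wedge T})$.

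For a finite set $A\supset S$, define
\[
\hat\beta(A)=\inf\{b:\dist(\hR_b,A)\le2\},\qquad
\ell(A)=\Eh\int_{\hat\beta(A)}^{\hT}\1\{|\hX_b\cap A|\le1\}\,db .
\]
Note that $\hat\beta(A)\le\hT$ and $\ell(A)\le2N$.

\begin{lemma}\label{jumps}
Let $\eta$ have support $A\supset S$, with $A\cap\Gamma=\emptyset$. Then $|h(\eta')-h(\eta)|\le\ell(A)$ whenever $q(\eta,\eta')>0$, and
\[
\sum_{\eta'}q(\eta,\eta')\,|h(\eta')-h(\eta)|\le1+2\ell(A).
\]
\end{lemma}

\begin{proof}
Using the marks of $\hX$, let $E_b(\eta)$ be the event that $\Gamma\times[-b,0]$ is reached by an open path that starts either from a particle of $\eta$ at time $-b$, with its age, or from $S\times[-b,0]$ with age $1$. By translation in time,
\[
h(\eta)=\int_0^\infty\Ph\big(E_b(\eta)^c\big)\,db .
\]
Let $q(\eta,\eta')>0$. Then $\eta'$ differs from $\eta$ at one site, and its support lies in $A^{+1}$. A path that realizes $E_b(\eta)$ or $E_b(\eta')$ either starts in $\Gamma$ or makes its first jump into $\hR_b$. So neither event occurs if $b<\hat\beta(A)$. Both occur if $b\ge\hT$ or if $|\hX_b\cap A|\ge2$. Hence they can differ only at times $b$ counted in $\ell(A)$, which proves the first bound.

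Let $\eta^y$ be the result of a cross at $y\in A$. On $E_b(\eta)\setminus E_b(\eta^y)$, all the paths that realize $E_b(\eta)$ start from $y$. These events are thus disjoint as $y$ varies, and
\[
\sum_{y\in A}\big(h(\eta^y)-h(\eta)\big)\le\ell(A).
\]
Crosses have rate $1$, and the other transitions can only decrease $h$. By~\eqref{drift}, the other transitions contribute at most $1+\ell(A)$ to the sum.
\end{proof}

\subsection{Thin configurations}
Let $J$ be the largest power of $2$ with $J^2\le R$. In sums, $j$ will run over the \emph{scales} $16,32,\dots,J$. Let $\theta=1/(10d+10)$, the value of $\kappa'$ for $\kappa=1/2$.

\begin{definition}
A set $A$ is $j$-thin at $V$ if $\dist(A,V)\le2$ and $|A\cap V^{+3j}|<j^\theta$. We put
\[
\pi_j(A)=\Ph\big(A\text{ is $j$-thin at $\hR_b$ for some }b\in\{0,1,\dots,N\}\big).
\]
\end{definition}

The first application of Proposition~\ref{contact} is to the backward process, the forward configuration being frozen.

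\begin{lemma}\label{ell}
For every finite $A\supset S$, we have $\ell(A)\le C+8\sum_{j<J}j^3\pi_j(A)+N\pi_J(A)$.
\end{lemma}

\begin{proof}
By~\eqref{tailT}, the event $\{\hT>N\}$ contributes at most $C$ to $\ell(A)$. Suppose that $\hT\le N$, write $\hat\beta=\hat\beta(A)$, and let $b=\lceil\hat\beta\rceil\le N$. If $A$ is not $j$-thin at $\hR_b$, then
\[
|A\cap\hR_b^{+3j}|\ge j^\theta\ge(3j)^{\theta/2}.
\]
Apply Proposition~\ref{contact}(b) to $\hX$ and $V=A$, with $3j$ in place of $j$ and $\kappa=\theta/2$. The last display says that $\alpha\le\hat\beta+1$. For $s\ge j^3\ge(3j)^2+1$, we obtain
\[
\Ph\big(\hT\le N,\ |\hX_{\hat\beta+s}\cap A|\le1\big)\le\pi_j(A)+(1+s)\eps(j).
\]
Integrate this over $s\in[j^3,8j^3]$ for each scale $j<J$, and over $s\in[J^3,N]$ for $j=J$. The error terms have a bounded sum, and the values $s\le16^3$ contribute a constant.
\end{proof}

\subsection{Time spent in thin configurations}
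The second application is to the forward process, the backward trajectory being frozen.

\begin{lemma}\label{thin}
We have
\[
\E\int_0^N\pi_J(X_a)\,da\le\eps(n)\qquad\text{and}\qquad
\P\Big(\int_0^N\sum_{j<J}j^7\pi_j(X_a)\,da>CN\Big)\le\eps(n).
\]
\end{lemma}

\begin{proof}
Fix the trajectory of $\hX$ and put $V_b=\hR_b$ for $b=0,\dots,N$. Define the stopping times
\[
\zeta_b=\inf\{a:\dist(X_a,V_b)\le2J\}\ \le\ \beta_b=\inf\{a:\dist(X_a,V_b)\le2\}\ \le\ T .
\]
They are nonincreasing in $b$. We claim that for every scale $j$ and every $s\in[0,N]$,
\begin{equation}\label{onelevel}
\P\big(X_{\beta_b+s}\text{ is $j$-thin at }V_b\mid\F_{\zeta_b}\big)\le\eps(\max(j,s)).
\end{equation}
Indeed $V_b$ is connected and $|V_b|>J$, so~\eqref{alphabeta} applies. For $s\le j^2$, the claim is Proposition~\ref{contact}(a). For $s>j^2$, use part (b) with $i=\min(\lfloor\sqrt s\rfloor,J)$ in place of $j$. Here $i\ge j$, and $i\ge cs^{1/20}$ because $N\le CJ^{20}$.

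The set $X_a$ can be thin at $V_b$ only if $a\ge\beta_b$. The first assertion follows by taking $j=J$ in~\eqref{onelevel}, summing over $b$, and integrating over $s$ and $\hX$.

For the second assertion, let
\begin{align*}
Z&=\sum_{j<J}j^7\int_0^N\1\{X_a\text{ is $j$-thin at some }V_b\}\,da,\\
Y_b&=\sum_{j<J}j^7\int_0^J\1\{X_{\beta_b+s}\text{ is $j$-thin at }V_b\}\,ds .
\end{align*}
By~\eqref{onelevel}, we have $Z\le\sum_bY_b+Z'$, where $Z'$ accounts for $s\in[J,N]$ and $\E Z'\le\eps(n)$. Moreover, for a constant $C_1\ge1$,
\[
0\le Y_b\le2J^8\qquad\text{and}\qquad\E[Y_b\mid\F_{\zeta_b}]\le C_1 .
\]

Next we separate these variables in time. Put $W=J^6$. The following two properties hold except on an event of joint probability $\eps(n)$:
\begin{itemize}
\item $V_{b-W}^{+J^2}\subset V_b$ for all $W\le b\le N$;
\item $T\le N$, and $\cR_a\subset\cR_{\max(a-J,0)}^{+2MJ}$ for all $a\le N$.
\end{itemize}
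Indeed, by Lemma~\ref{speed} both ranges stay in $B(0,CN)$ up to time $N$. The first property then follows from Corollary~\ref{hit} with $j=J^2$ and a union bound over sites. The second follows from~\eqref{tailT}, Lemma~\ref{speed} and a union bound over sites and integer times.

Suppose that both properties hold, and let $b\ge W$. At time $\max(\zeta_{b-W}-J,0)$, the forward range is within distance $2MJ+2J\le J^2$ of $V_{b-W}$, so it meets $V_b$. Thus either $\beta_b+J\le\zeta_{b-W}$ or $\beta_b=0$. In the latter case $V_b$ is within distance $2$ of the box $S$, which is contained in every $X_a$, and so $Y_b=0$. In both cases $Y_b$ is equal to
\[
Y_b'=Y_b\,\1\{\beta_b+J\le\zeta_{b-W}\}.
\]

The variable $Y'_b$ is $\F_{\zeta_{b-W}}$-measurable. Since $e^y\le1+2y$ on $[0,1]$,
\[
\E\big[\exp(Y'_b/2J^8)\mid\F_{\zeta_b}\big]\le\exp(C_1/J^8).
\]
Condition successively along a residue class of $b\in[W,N]$ modulo $W$, which has at most $N/W$ elements. By Markov's inequality, the sum of the $Y_b'$ over this class exceeds $4C_1N/W$ with probability at most $\exp(-N/J^{14})$. This is of the form $\eps(n)$, since $J^{14}\le n^{7/10}$. The terms $b<W$ add up to at most $2J^{14}\le N$. Altogether,
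\[
\P\otimes\Ph(Z>CN)\le\eps(n).
\]
The integral in the second assertion equals $\Eh Z$, which is at most $CN+2NJ^7\,\Ph(Z>CN)$. By Markov's inequality, $\Ph(Z>CN)\le J^{-7}$ except with $\P$-probability $\eps(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{concT}]
Call a time $a$ \emph{regular} if $N\pi_J(X_{a-})\le1$. This is a predictable condition. Write $\cM=\cM'+\cM''$, where $\cM'$ is the integral of the indicator of regular times against $d\cM$. By Lemmas~\ref{jumps} and~\ref{thin} and the bound $\ell\le2N$,
\[
\E|\cM''_N|\le2(1+4N)\,\E\int_0^NN\pi_J(X_a)\,da\le\eps(n).
\]
At a regular time, Lemma~\ref{ell} and the Cauchy--Schwarz inequality show that $\ell=\ell(X_{a-})$ satisfies
\[
\ell\le CJ^3\qquad\text{and}\qquad\ell(1+2\ell)\le C+C\sum_{j<J}j^7\pi_j(X_{a-}).
\]
By Lemma~\ref{jumps}, the jumps of $\cM'$ are at most $CJ^3$, and its predictable bracket grows at rate at most $\ell(1+2\ell)$. By Lemma~\ref{thin}, $\langle\cM'\rangle_N\le CN$ except with probability $\eps(n)$. Freedman's inequality in continuous time (see~\cite{vdG}) gives
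\[
\P\big(|\cM'_N|\ge v,\ \langle\cM'\rangle_N\le CN\big)\le2\exp\Big(-\frac{v^2}{2(CN+CJ^3v)}\Big).
\]
Finally $\cM_N=T-\E T$ on $\{T\le N\}$. Since $J^3\le n^{3/20}$, this proves the proposition for $u\le n^{1/4}$. For larger $u$ it follows from the case $u=n^{1/4}$.
\end{proof}

\subsection{Back to the process conditioned to survive}
Clearly $t(x)\ge T$. For a bound in the other direction, we first start from a set that is not too small.

\begin{lemma}\label{transfer}
Fix $\kappa\in(0,1]$. If $A\subset S$ and $|A|\ge R^\kappa$, then for all $u\ge0$,
\[
\P\big(t^A(x)>\E T+u\sqrt n\big)\le Ce^{-cu^2}+\eps(n).
\]
\end{lemma}

\begin{proof}
Let $b\le3N$. Apply Proposition~\ref{contact}(b) to $\hX$, with $V=A$, $j=2R$ and the exponent $\kappa/2$. Here $\alpha\le\hT$, so
\[
\P\big(A\times\{0\}\to\Gamma\times[0,b+4R^2]\big)=\Ph\big(\hX_{b+4R^2}\cap A\ne\emptyset\big)\ge\P(T\le b)-\eps(n).
\]
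By Corollary~\ref{hit} in case (O), once the process started from $A$ meets $\Gamma$, it visits $x$ within time $R^3$, except with probability $\eps(n)$. Since $4R^2+R^3\le\sqrt n$, we get
\[
\P\big(t^A(x)>b+\sqrt n\big)\le\P(T>b)+\eps(n).
\]
By~\eqref{tailT} and monotonicity, this extends to $b>3N$. Proposition~\ref{concT} concludes.
\end{proof}

\thmconc*

\begin{proof}
Let $\chi_r=\inf\{t:|A_t|\ge r\}$. By~\eqref{success}, as long as the process is alive, it has probability at least $c_0/2$ of reaching size $r$ within a further time $Cr$. Making $r$ attempts and using Lemma~\ref{speed}, we find that except with $\Pb$-probability $\eps(r)$,
\begin{equation}\label{start}
\chi_r\le r^3\qquad\text{and}\qquad A_{\chi_r}\subset B(0,r^3).
\end{equation}
Take $r=\lfloor R^{1/3}\rfloor$ and apply Lemma~\ref{transfer} at the stopping time $\chi_r$. Together with $t(x)\ge T$ and $\Pb\le\rho^{-1}\P$, this gives
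\begin{equation}\label{nearly}
\Pb\big(|t(x)-\E T|\ge u\sqrt n\big)\le Ce^{-cu^2}+\eps(n)\qquad\text{for all }u\ge0 .
\end{equation}

To control the far tail, let $x$ be any site, $t\ge8C_0\|x\|$ and $r=\lfloor t^{1/4}\rfloor$. On the event~\eqref{start}, Lemma~\ref{connect}(ii) shows that the process meets $B(x,r)$ at each of the times $\chi_r+t/2+lC_0r$, $0\le l<r$, except with probability $\eps(t)$. Each of these times gives a conditional probability at least $c_0$ of visiting $x$ within time $C_0r$. Hence
\begin{equation}\label{far}
\Pb(t(x)>t)\le\eps(t)\qquad\text{for }t\ge8C_0\|x\|.
\end{equation}
Integrating~\eqref{nearly} and~\eqref{far} yields $\Eb[(t(x)-\E T)^2]\le Cn$. This proves the variance bound, and also
\begin{equation}\label{centers}
|\tb(x)-\E T_x|\le C\sqrt{\|x\|}.
\end{equation}
The tail bound follows from~\eqref{nearly}, because $\eps(n)\le Ce^{-u^2}$ for $u\le n^\delta$ if $\delta$ is small. The finitely many small $x$ are covered by~\eqref{far}.
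\end{proof}

For later use we record that, by Proposition~\ref{concT} and~\eqref{centers}, for all $u\ge0$,
\begin{equation}\label{lower}
\P\big(T_x\le\tb(x)-u\sqrt{\|x\|}\big)\le Ce^{-cu^2}+\eps(\|x\|).
\end{equation}

\section{Asymptotic shape theorem}\label{Sshape}

\subsection{Almost subadditivity and the norm}
We have $\tb(-x)=\tb(x)$, and $c\|x\|\le\tb(x)\le C\|x\|$ by Lemma~\ref{speed} and~\eqref{far}. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\P\big(\tau=\infty,\ t(x)\le\tb(x)+C\sqrt{\|x\|}\big)\ge\rho/2 .
\end{equation}
Restart from the single particle $x$ at the stopping time $t(x)$. With probability at least $\rho^2/4$, the process survives and reaches $x+y$ before time $\tb(x)+\tb(y)+C\sqrt{\|x\|+\|y\|}$. Chebyshev's inequality for $t(x+y)$ then forces
\begin{equation}\label{subadd}
\tb(x+y)\le\tb(x)+\tb(y)+C\sqrt{\|x\|+\|y\|}.
\end{equation}
In particular, $2^{-k}\tb(2^kx)$ increases by at most $C2^{-k/2}\sqrt{\|x\|}$ from $k$ to $k+1$. It therefore has a limit $\mu(x)$, and
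\begin{equation}\label{mulow}
\mu(x)\le\tb(x)+C\sqrt{\|x\|}.
\end{equation}
The function $\mu$ is symmetric, subadditive and comparable to $\|\cdot\|$, and $\mu(2x)=2\mu(x)$. For $0\le l\le2^k$ we have
\[
2^k\mu(x)\le\mu(lx)+(2^k-l)\mu(x)\le2^k\mu(x),
\]
so $\mu(lx)=l\mu(x)$. Thus $\mu$ extends to a norm on $\R^d$.

\subsection{The mean hitting time}
For a constant $D$ to be chosen, put
\[
t^+=t+D\sqrt{t\log t},\qquad G_t=\{y\in\Z^d:\tb(y)\le t^+\},\qquad K_t=t^{-1}\conv(G_t).
\]
The set $K_t$ is compact and convex, and contains $0$.

\begin{lemma}\label{hull}
If $D$ is large enough, then for all large $t$ and all $x\in\Z^d\setminus\{0\}$,
\[
x/\mu(x)\in(1+2t^{-1/2})K_t .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{step}
K_s\subset(1+t^{-1/2})K_t\qquad\text{for }t^2\le s\le t^4 .
\end{equation}
Given a site $w$ and an integer $i$, consider the event that an open path, of any initial age, starts from $(w,it)$ and visits a site $w+y$ with $y\notin G_t$ by time $(i+1)t$. By Lemma~\ref{speed}, the sites with $\|y\|\ge Mt$ contribute $\eps(t)$ to its probability. Every other $y\notin G_t$ satisfies $ct\le\|y\|\le Mt$. After its first jump the path has age $1$ and is next to $w$, so the corresponding translate of $T_y$ is at most $t<\tb(y)-D\sqrt{t\log t}$. By~\eqref{lower}, our event has probability at most $Ct^{d-cD^2}+\eps(t)$.

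Choose $D$ large. Then, with probability tending to $1$ as $t\to\infty$, no such event occurs for $\|w\|\le2Ms$ and $0\le i\le2s/t$, and moreover $H_{2s}\subset B(0,2Ms)$.

Let $z\in G_s$. By~\eqref{cheb}, there is an outcome with these properties in which an open path from $(0,0)$ reaches $z$ by time $s^++C\sqrt s$. Cutting it at the multiples of $t$, we write $z$ as a sum of at most $(1+t^{-1/2})s/t$ elements of $G_t$. This proves~\eqref{step}.

Iterating~\eqref{step} along $t,t^2,t^4,\dots$ gives $K_s\subset(1+2t^{-1/2})K_t$ for all $s\ge t^2$. Take $s=\tb(2^kx)$. The point $2^kx/s$ belongs to $K_s$, and it tends to $x/\mu(x)$ as $k\to\infty$.
\end{proof}

\thmmean*

\begin{proof}
The lower bound is~\eqref{mulow}. For the upper bound, let $\mu(x)$ be large, and put
\[
t=\frac{\mu(x)}{4(d+1)},\qquad L=4(d+1)(1+2t^{-1/2}).
\]
By Lemma~\ref{hull} and Carath\'eodory's theorem, $x=\sum_{i=0}^dw_iy_i$ with $y_i\in G_t$, $w_i\ge0$ and $\sum_iw_i=L$. Let
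\[
k=\sum_i\lfloor w_i\rfloor,\qquad z=x-\sum_i\lfloor w_i\rfloor y_i\in\Z^d .
\]
By~\eqref{mulow} we have $\mu(y_i)\le t^++C\sqrt t$. Since $L-k\le d+1$,
\[
\mu(z)\le(L-k)(t^++C\sqrt t)\le\mu(x)/2 .
\]
A bounded number of applications of~\eqref{subadd} gives $\tb(x)\le kt^++\tb(z)+C\sqrt t$. Therefore
\[
\tb(x)-\mu(x)\le Lt^+-\mu(x)+C\sqrt t+\tb(z)-\mu(z)\le C\sqrt{\mu(x)\log\mu(x)}+\tb(z)-\mu(z).
\]
Repeat the argument with $z$ in place of $x$ until the remainder is bounded. The norm is at least halved at each step, so the errors add up to at most $C\sqrt{\mu(x)\log\mu(x)}$.
\end{proof}

\subsection{Dimension one}
On the line, a chaining argument can replace the union bound over sites.

\begin{lemma}\label{dimone}
If $d=1$, then $\Pb$-almost surely $|t(x)-\mu(x)|\le C\sqrt{|x|\log\log|x|}$ for all large $|x|$.
\end{lemma}

\begin{proof}
By symmetry we only consider positive sites. Let $n$ be large, and let $x=0$ or $x\ge n$. We claim that for all $u\ge0$,
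\begin{equation}\label{incr}
\Pb\big(|t(x+n)-t(x)-\tb(n)|\ge u\sqrt n\big)\le Ce^{-cu^2}+\eps(n).
\end{equation}
For $x=0$ this follows from~\eqref{nearly} and~\eqref{centers}. Let $x\ge n$. A path to $x+n$ jumps to $x$ at some time not smaller than $t(x)$. So $t(x+n)-t(x)$ is at least the variable $T_n$ computed from the marks seen from $(x,t(x))$, and~\eqref{lower} bounds the lower tail.

For the upper tail, let $R=\lfloor n^{1/10}\rfloor$. Apply~\eqref{alphabeta} and Proposition~\ref{contact}(b) to $(A_t)$, with $V=B(x,R)$ and $j=R$. Except with $\Pb$-probability $\eps(n)$, there are at least $R^\theta$ particles in $V$ at the stopping time $\beta+R^2\le t(x)+R^2$. Lemma~\ref{transfer} and~\eqref{centers} complete the proof of~\eqref{incr}.

Comparing~\eqref{incr} for the intervals $[0,n]$, $[n,2n]$ and $[0,2n]$ gives $|\tb(2n)-2\tb(n)|\le C\sqrt n$. Hence $|\tb(n)-\mu(n)|\le C\sqrt n$, and~\eqref{incr} holds with $\mu(n)$ in place of $\tb(n)$.

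For integers $k/2\le l\le k$, apply this to the $2^{k-l}$ dyadic subintervals of $[0,2^k]$ of length $2^l$, with $u=C'\sqrt{\log k+k-l}$. If $C'$ is large, the total error probability is summable in $k$. By the Borel--Cantelli lemma, almost surely for large $k$, every multiple $x\le2^k$ of $2^{\lceil k/2\rceil}$ satisfies
\[
|t(x)-\mu(x)|\le C'\sum_{l\le k}2^{l/2}\sqrt{\log k+k-l}\le C\sqrt{2^k\log k}.
\]
This extends to all $0\le x\le2^k$, because $t(x)$ is nondecreasing on $\N$.
\end{proof}

\subsection{Conclusion}
We can now prove the main result.

\thmshape*

\begin{proof}
Almost surely under $\Pb$, all hitting times are finite and
\[
|t(x)-\mu(x)|\le C\varphi(\mu(x))
\]
for all but finitely many $x$. For $d=1$ this is Lemma~\ref{dimone}. For $d\ge2$ it follows from Theorem~\ref{mean}, from Theorem~\ref{conc} with $u$ a large multiple of $\sqrt{\log\|x\|}$, and from the Borel--Cantelli lemma.

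Let $t$ be large. If $\mu(x)\le t-C\varphi(t)$, then $t(x)\le t$. If $t(x)\le t$, then $\mu(x)\le2t$, and so $\mu(x)\le t+C\varphi(2t)$. Passing from $H_t$ to $\tilde H_t$ changes these radii by a bounded amount, which is absorbed by increasing $C$.
\end{proof}

\begin{thebibliography}{GMT15}

\bibitem[AB26]{AB} S.~Armstrong and A.~Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124.

\bibitem[Ald16]{aldous} D.~Aldous. Weak concentration for first passage percolation times, graph coverage times, and general increasing set-valued processes. \emph{ALEA} 13, 2016.

\bibitem[Ale97]{alexander} K.~S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25, 1997.

\bibitem[BG90]{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18, 1990.

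\bibitem[BKS03]{BKS} I.~Benjamini, G.~Kalai and O.~Schramm. First passage percolation has sublinear distance variance. \emph{Ann. Probab.} 31, 2003.

\bibitem[BSS26]{BSS} R.~Basu, V.~Sidoravicius and A.~Sly. Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier. arXiv:2604.01214.

\bibitem[Des14]{D} A.~Deshayes. The contact process with aging. \emph{ALEA} 11, 2014. arXiv:1405.6153.

\bibitem[DG82]{DG} R.~Durrett and D.~Griffeath. Contact processes in several dimensions. \emph{Z. Wahrsch. Verw. Gebiete} 59, 1982.

\bibitem[DK16]{DK} M.~Damron and N.~Kubota. Rate of convergence in first-passage percolation under low moments. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem[DS]{DS} A.~Deshayes and P.~Siest. An asymptotic shape theorem for additive random linear growth models. arXiv:1505.05000.

\bibitem[GM12]{GM12} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.} 22, 2012.

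\bibitem[GM14]{GM14} O.~Garet and R.~Marchand. Large deviations for the contact process in random environment. \emph{Ann. Probab.} 42, 2014.

\bibitem[GMT15]{GMT} O.~Garet, R.~Marchand and M.~Th\'eret. Continuity of the asymptotic shape of the supercritical contact process. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem[GP87]{GP} A.~Galves and E.~Presutti. Edge fluctuations for the one dimensional supercritical contact process. \emph{Ann. Probab.} 15, 1987.

\bibitem[Har74]{harris} T.~E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2, 1974.

\bibitem[HHV17]{HHV} M.~Heydenreich, C.~Hirsch and D.~Valesin. Uniformity of hitting times of the contact process. arXiv:1705.00101.

\bibitem[Kes93]{kesten} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 1993.

\bibitem[Kro99]{krone} S.~M. Krone. The two-stage contact process. \emph{Ann. Appl. Probab.} 9, 1999.

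\bibitem[Kuc89]{kuczek} T.~Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. \emph{Ann. Probab.} 17, 1989.

\bibitem[Lig99]{lig99} T.~M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem[RS25]{RS} M.~Reitmeier and M.~Seiler. Shape theorem for the contact process in a dynamical random environment. arXiv:2508.16330.

\bibitem[Sei25]{seiler} M.~Seiler. Contact process with viral load. arXiv:2507.04768.

\bibitem[Tal95]{talagrand} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.

\bibitem[Tes18]{tessera} R.~Tessera. Speed of convergence in first passage percolation and geodesicity of the average distance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem[Tzi11]{tzioufas} A.~Tzioufas. On the growth of one-dimensional reverse immunization contact processes. arXiv:1010.0629.

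\bibitem[vdG95]{vdG} S.~van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1995.

\end{thebibliography}

\end{document}
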